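# Lefschetz fibrations and symplectic manifolds homotopy equivalent to $S^1\times M^3\times Y$

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Friedl and Vidussi, conjectured by Taubes, $S^1\times M^3$ is symplectic only if $M$ fibers over the circle. We show that, up to homotopy, this restriction disappears after multiplication by one fixed simply connected manifold, Schoen's Calabi–Yau threefold $Y$. For a closed, oriented, aspherical 3–manifold $M$, the product $S^1\times M\times Y$ is homotopy equivalent to a closed symplectic manifold if and only if $b_1(M)>0$.

## 1 Introduction

When a closed, oriented 3–manifold $M$ is a surface bundle over the circle, Thurston's construction [Th] puts a symplectic form on $S^1\times M$. Taubes conjectured that no other product of this kind is symplectic. Extending work of Chen and Matveyev [CM], Etgü [Et] confirmed this for products that carry a Lefschetz fibration, a Seifert fibration or a complex structure. The general case is now known.

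**Theorem (Friedl–Vidussi [FV]).** *If $S^1\times M$ is symplectic, then $M$ fibers over $S^1$.*

The proof uses Seiberg–Witten theory, but by Stallings' theorem [St] the conclusion is a property of the fundamental group. In dimensions six and higher, the only known requirements on a closed symplectic manifold are an almost complex structure and a degree two class with nonzero top power. A natural place to look for a further requirement is a product of $S^1\times M$ with a simply connected manifold. Such a factor changes neither the fundamental group nor the finiteness properties of the infinite cyclic covers.

**Question.** *Suppose that $Y$ is closed and simply connected, and that $S^1\times M\times Y$ has the homotopy type of a closed symplectic manifold. Must $M$ fiber?*

We show that the answer is no. Let $E^\circ$ be the complement of a neighborhood of a regular fiber in the rational elliptic surface $E(1)$. From now on
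$$Y=(T^2\times E^\circ)\cup_{T^5}(E^\circ\times T^2)$$
is the simply connected 6–manifold underlying Schoen's fiber product of two rational elliptic surfaces [Sc].

**Theorem 1.1.** *Let $M$ be a closed, oriented, aspherical 3–manifold. Then $S^1\times M\times Y$ is homotopy equivalent to a closed symplectic manifold if and only if $b_1(M)>0$.*

This follows from a statement about 4–manifolds.

**Theorem 1.2.** *Let $X$ be a closed, aspherical, spin 4–manifold with indefinite intersection form and Euler characteristic divisible by 24. Then $X\times Y$ is homotopy equivalent to a closed symplectic 10–manifold.*

**Remark.** Theorem 1.1 covers all nonfibered hyperbolic 3–manifolds with $b_1>0$. It also covers nontrivial circle bundles over surfaces of genus at least two, for which $S^1\times M$ is not symplectic [Et, Theorem 4.1] and no finite cover of $M$ fibers.

**Remark.** The theorems concern homotopy types. Our construction does not control the first Pontryagin class, and we do not decide whether the smooth manifold $X\times Y$ is itself symplectic.

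**Remark.** Earlier realization theorems prescribe less of the topology or allow singularities. Gompf [G1] prescribes the fundamental group. Fine and Panov [FP] dominate any oriented even-dimensional manifold by a symplectic one. Eliashberg and Murphy [EM] prescribe the smooth topology but allow a concave overtwisted end.

In Section 2 we collect the background. In Section 3 we trade a group of singular fibers of an achiral Lefschetz fibration for handles in the base. This is the commutator method of [EKKOS], with added control of homology. In Section 4 we construct achiral Lefschetz fibrations that map to $X$ with degree one. In Section 5 we obtain a Lefschetz fibration whose excess homology over $X$ is carried exactly by the preimages of a set of curves in the base. In Section 6 we remove the excess by twisting along these curves, using a form of knot surgery [FS] and two symplectic sums [G1]. The main outside input is the generation theorem of Calderon and Salter [CS].

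Manifolds are smooth, compact, connected and oriented unless they are covering spaces or discriminants. Throughout, $X$ is as in Theorem 1.2 and $\pi=\pi_1X$.

## 2 Background

### 2.1 Lefschetz fibrations

**Definition 2.1.** Let $\Delta\subset B$ be a closed submanifold with a product neighborhood $\Delta\times D^2$. A *Lefschetz fibration* $E\to B$ with discriminant $\Delta$ is a map with the following two properties. Over $B-\Delta$ it is a bundle of closed surfaces of genus at least two. Over each component of $\Delta\times D^2$ it is the product of a component of $\Delta$ with a 4–dimensional Lefschetz fibration over $D^2$ having one nonseparating vanishing cycle.

We write $\tau_c$ for the right-handed Dehn twist along $c$. A word in twists and their inverses defines an *achiral* Lefschetz fibration over the disc.

**Theorem 2.2 (Thurston, Gompf).** *Suppose that $B$ is closed and symplectic, that $\Delta$ is symplectic, and that $D^2$ is oriented as its symplectic normal bundle. Then $E$ has a symplectic form inducing its orientation. Finitely many given sections can be made symplectic.*

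This is a case of [G2, Theorem 3.1]. Change the projection $\Delta\times D^2\to\Delta$ so that the discs are symplectically orthogonal to $\Delta$. Choose a tame almost complex structure on $B$ that is a product near $\Delta$, and lift it to $E$. The cited theorem, applied to minus the vertical Euler class, gives a closed form $\eta$ such that $t\eta$ plus the pullback of $\omega_B$ is symplectic for all small $t>0$.

**Theorem 2.3 (Williams [Wi], Baykur–Saeki [BS]).** *Every map $X\to S^2$ is homotopic to a simplified broken Lefschetz fibration.*

Such a map has connected fibers and one fold circle, modelled on $(t,x_1^2+x_2^2-x_3^2)$ and embedded onto the equator. Over the southern hemisphere it is a trivial bundle with fiber $F_-$. All Lefschetz singularities lie over the northern hemisphere, where the regular fiber $F_+$ is $F_-$ with a tube attached. The monodromy around the northern hemisphere is a framed braid of the two feet of the tube in $F_-$ [Ba2].

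The flip-and-slip move [Ba1, BS] gives a homotopic map of the same kind in which the old $F_+$ is the new $F_-$. If there is no fold, a birth has the same effect.

### 2.2 Pushing and dragging

A *torus* in a surface will mean a one-holed torus. We can *push* a boundary circle, or *drag* a torus, along a loop. The result is defined up to twists around the moving circle. For a simple loop it is $\tau_{r'}\tau_{r''}^{-1}$, where $r'$ and $r''$ bound a neighborhood of the track.

In a surface with one boundary component, a braid on at least three strands whose total homology class is zero is a product of half twists along embedded arcs and their inverses. This follows from the presentation in [Be].

If $F$ is closed, we write $F^\circ=F-D$ for the complement of a base disc. The kernel of $\mathrm{Mod}(F^\circ)\to\mathrm{Mod}(F)$ consists of the pushes $\mathrm{Push}(x)$ of $D$, where $x$ is a loop in the unit tangent bundle $UF$. The class $\mathrm{Push}(x)$ acts on $\pi_1UF$ by conjugation.

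**Lemma 2.4.** *Let $T$ be a torus in a surface, with curves $c,d$ meeting once, and let $y$ be a loop outside $T$. There is a simple closed curve that meets $c$ once and becomes homotopic to $y$ when $T$ is collapsed.*

*Proof.* Cut along $c$, push one of the two new boundary circles along $y$, and take the image of $d$. ∎

In the same way, two disjoint discs or tori can be joined by an embedded arc in any prescribed homotopy class of the collapsed surface.

### 2.3 Framed mapping class groups

Let $V$ be a surface with boundary and a framing of its tangent bundle. Each oriented simple closed curve has a winding number $w(c)$. The induced spin structure has quadratic form $q(c)=w(c)+1 \bmod 2$. The twist $\tau_c$ changes the framing by $w(c)$ times the class dual to $c$.

A nonseparating curve is *admissible* if $w(c)=0$. We write $A(V)$ for the group of mapping classes that preserve the framing relative to the boundary.

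**Theorem 2.5.**

(a) (Randal-Williams [RW]) *Framed surfaces with one boundary component and genus at least 2 are classified by genus and Arf invariant. In genus at least 7, the abelianization of $A(V)$ is $\mathbb Z/24$.*

(b) (Calderon–Salter [CS, Theorem B]) *Let $c_1,\dots,c_k$ be admissible curves plumbed along a tree containing $E_6$, with a regular neighborhood of genus at least 5. Suppose that $V$ is obtained from this neighborhood by successively attaching bands along admissible curves $c_{k+1},\dots,c_m$, each meeting the preceding subsurface in a single arc. Then the twists $\tau_{c_i}$ generate $A(V)$.*

A *standard torus* is a torus $T$ with a pair of admissible curves $a,b$ meeting once. We put $\psi_T=\tau_a\tau_b^{-1}$. Note that $\psi_T-1$ is invertible on $H_1(T)$.

A *page* $H$ is a boundary sum of eight standard tori, and $\varphi\in A(H)$ is the product of the eight elements $\psi_T$. A plumbing of admissible curves along the tree $E_{16}$ has genus 8, one boundary component and Arf invariant 0. By (a), it is a page. Also by (a), in a surface of genus at least 3 with one boundary component, $A(V)$ acts transitively on standard tori with their pairs $(a,b)$.

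**Lemma 2.6.**

(a) *If $V$ contains three disjoint standard tori, then $H_1(V)$ is spanned by the homology of standard tori.*

(b) *Suppose that $V$ contains sixteen disjoint standard tori. Then $A(V)$ is generated by twists along curves that form a basis of $H_1(V)$ and normally generate $\pi_1V$. Each of these curves belongs to the pair of a standard torus, and this torus lies in a page containing one of the sixteen given tori.*

*Proof.* (a) Write $V$ as the boundary sum of the three tori and a disc with bands. Take a simple closed curve running once over a band, and band it to $a_1$ and $a_2$. A band sum of $b_2$ and $b_3$ that misses the first torus has winding number $\pm1$, and meets our curve algebraically once. Twisting along it makes our curve admissible. The result meets $b_1$ once, so the two curves span a standard torus.

(b) Write $V$ as the boundary sum of a page made from eight of the tori and a disc with bands, where the other eight tori are pairs of bands. Take an $E_{16}$ configuration in the page. For each band take the curve from (a), using three tori of the page. Theorem 2.5(b) applies to these curves. The standard torus containing a band curve misses at least seven of the given tori, and forms a page with seven of them. ∎

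### 2.4 Bases of loops

For a space mapping to $X$, homology is taken with coefficients in $\mathbb Z\pi$ unless we specify a covering or integer coefficients. In particular, *homology equivalence* refers to these coefficients. For subsurfaces $V$, the group $H_1(V)$ remains integral.

Let $f\colon E\to T$ be a degree one map of closed manifolds, where $T=X$ or $X\times S^2$. The map on homology is split surjective [Wa, Lemma 2.2]. We denote its kernel by $K_*(E)$.

Suppose that $E$ fibers over a surface, possibly with singular fibers, and has regular fiber $\mathbb F$. Call a loop $y$ of regular values *trivial* if the bundle over it has a trivialization $y\times\mathbb F$ on which $f$ factors, up to homotopy, through $\mathbb F$. Cross product with $y$ then defines
$$j_y\colon H_*(\mathbb F)\to K_{*+1}(E).$$
Our trivial loops will be the elements of the kernel of a monodromy homomorphism $\rho$. They satisfy
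$$j_{yy'}=j_y+j_{y'},\qquad j_{\ell y\ell^{-1}}=j_y\circ\rho(\ell)^{-1}.\tag{1}$$

We say that trivial loops $y_1,\dots,y_n$ form a *basis* if $\sum j_{y_i}\colon H_*(\mathbb F)^n\to K_{*+1}(E)$ is an isomorphism.

**Lemma 2.7.** *Let $y_1,\dots,y_n$ be a basis. Add at least $n$ tori to the base, with the product fibration over them. Let $c_i,d_i$ be their curves, and let $s_i$ be the simple curve obtained from $y_i$ by Lemma 2.4. Then the $s_i$, $c_i$ and $d_i$ form a basis.*

*Proof.* Collapse the new tori. The maps $j_{c_i}$ and $j_{d_i}$ together give an isomorphism onto the kernel of the induced map on homology, and $j_{s_i}$ is carried to $j_{y_i}$. ∎

**Lemma 2.8.** *Let $s_1,\dots,s_n$ be a basis of simple closed curves. Form the 4–dimensional Lefschetz fibration over $D^2$ with these vanishing cycles, and let $\mathcal W\to D^2$ be the induced fibration with regular fiber $E$. Then $f$ extends to a map*
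$$(\mathcal W,\partial\mathcal W)\to(T\times D^2,T\times S^1)$$
*that is a homology equivalence on $\mathcal W$ and on the mapping torus $\partial\mathcal W$.*

*Proof.* The manifold $\mathcal W$ is $E\times D^2$ with a copy of $(\text{2–handle})\times\mathbb F$ attached along each $s_i\times\mathbb F$. Since the curves are trivial, $f$ extends. We have $H_*(\mathcal W,E)=H_{*-2}(\mathbb F)^n$, and the boundary map is $\sum j_{s_i}$. Hence $\mathcal W\to T\times D^2$ is a homology equivalence, and so also a cohomology equivalence. It has degree one, so Lefschetz duality gives the assertion for the pair, and then for the boundary. ∎

## 3 Trading singular fibers for handles

Let $H$ be a page and let $G(H)$ be the commutator subgroup of $A(H)$. Put $\Lambda=\mathbb Z\times\mathrm{End}\,H_1(H)$. The augmentation and the action on homology define a ring homomorphism $\mathbb ZG(H)\to\Lambda$.

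**Lemma 3.1.** *Write $G=G(H)$.*

(a) *The group $G$ is finitely generated and perfect. Each of its elements is a product of $A(H)$–conjugates of $\varphi$.*

(b) *The map $\mathbb ZG\to\Lambda$ is onto.*

(c) *$H_1(G;\Lambda)=0$.*

*Proof.* Let $c_i$ be the $E_{16}$ curves and $\tau_i$ their twists. The $c_i$ form a unimodular basis of $H_1(H)$.

The elements $\tau_i\tau_j^{-1}$, with $c_i$ and $c_j$ disjoint, generate $G$. Indeed, the subgroup they generate lies in $G$ and contains every $\tau_i\tau_j^{-1}$. It is normal, because conjugating $\tau_i\tau_j^{-1}$ by $\tau_l$ is the same as conjugating it by $\tau_l\tau_m^{-1}$ with $c_m$ disjoint from $c_i,c_j,c_l$. The quotient is cyclic.

(a) Finite generation follows. Modulo the normal closure of $\varphi$, the twists $\tau_{a_1}$ and $\tau_{b_1}$ commute, so by the braid relation they agree. By transitivity on standard tori, all the $\tau_i$ agree. Thus the normal closure of $\varphi$ is $G$. Exchanging $a$ and $b$ in each torus conjugates $\varphi$ to $\varphi^{-1}$.

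If $o$ is a curve from the pair of a standard torus disjoint from $T$, then
$$\psi_T=[\tau_a\tau_o^{-1},\,\tau_a\tau_b\tau_o^{-2}].$$
So $\varphi\in[G,G]$, and $G$ is perfect.

(b) Put $N_i=\tau_i-1$, acting on $H_1(H)$. The image of the augmentation ideal contains $N_i-N_j$ whenever $c_i$ and $c_j$ are disjoint. Multiplying such differences, with the second indices chosen far away, gives $N_{i_1}\cdots N_{i_p}$ for every walk in the tree with $p\ge2$. These products are the operators $\pm c_i\langle c_l,\cdot\rangle$, and they span $\mathrm{End}\,H_1(H)$.

(c) By (a) and Pontryagin duality, it suffices to show that every cocycle $\zeta\colon G\to H_1(H)\otimes\mathbb Q/\mathbb Z$ is a coboundary.

Let $g=\tau_i\tau_j^{-1}$ with $c_i,c_j$ distinct and disjoint. For a standard torus $T$ missing both curves, $g$ commutes with $\psi_T$. Hence
$$(\psi_T-1)\zeta(g)=(g-1)\zeta(\psi_T).$$
The two sides lie in complementary summands, so both vanish. Therefore $\zeta(g)$ is orthogonal to $H_1(T)$.

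The complement of $c_i\cup c_j$ has genus 6, so by Theorem 2.5(a) it contains three disjoint standard tori. By Lemma 2.6(a),
$$\zeta(g)=c_i\otimes x_{ij}-c_j\otimes x_{ji}$$
for some $x_{ij},x_{ji}\in\mathbb Q/\mathbb Z$. For three mutually disjoint curves, the cocycle identity gives $x_{ij}=x_{il}$. The tree has sixteen vertices, each of valence at most three, so $x_{ij}=x_i$ depends only on $i$.

By unimodularity there is an element $m$ with $N_im=c_i\otimes x_i$ for all $i$. Then $\zeta(g)=(g-1)m$ on generators of $G$. ∎

Now let $H$ lie in a closed surface $F$, and let $F\to X$ be a map that is null-homotopic on $H$. Then
$$P:=H_*(F)=P_H\oplus P',\qquad P_H=H_1(H)\otimes\mathbb Z\pi,$$
and $G(H)$ acts trivially on $P'$. Thus $P$ is a $\Lambda$–module. Let $U$ be the achiral fibration over the disc with fiber $F$ defined by the sixteen-letter word $\varphi$.

**Lemma 3.2.** *There is an $F$–bundle $U'$ over a surface $\Sigma_0$ with one boundary component, whose monodromy group is $G(H)$, and a degree one map $U'\to U$ that is the identity on the boundary. Moreover, there are loops $y_1,\dots,y_s$ with trivial monodromy, forming a basis of $H_1(\Sigma_0;\mathbb Z)$, such that:*

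- *$j_{y_1}$ vanishes on $P_H$;*
- *$\sum j_{y_i}$ maps $P'\oplus P^{s-1}$ isomorphically onto the kernel of $H_*(U')\to H_*(U)$.*

We call $U'$ a *block*.

*Proof.* By Lemma 3.1(a) there is a surjection $\pi_1\Sigma_0\to G$ sending the boundary to $\varphi$. After adding a handle, we may assume that one of the $s$ free generators also maps to $\varphi$. This defines $U'$.

The part of $U$ with fiber $H$ is contractible. Therefore the identity on the boundary and the collapse $(F-H)\times\Sigma_0\to(F-H)\times D^2$ extend to a map $U'\to U$.

We have $H_*(U)=P'=H_0(\Sigma_0;P)$. Hence the kernel in question is $H_1(\Sigma_0;P)$, and $j_y$ is the product with the class of $y$. Since $\varphi-1$ is invertible on $H_1(H)$, the complex $C_*(\Sigma_0;\Lambda)$ splits, and
$$H_1(\Sigma_0;\Lambda)\cong\mathbb Z^s\oplus(\mathrm{End}\,H_1(H))^{s-1},\qquad H_1(\Sigma_0;P)=H_1(\Sigma_0;\Lambda)\otimes_\Lambda P.$$

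By Lemma 3.1(b), the classes of loops with trivial monodromy form a $\Lambda$–submodule of $H_1(\Sigma_0;\Lambda)$. The quotient is $H_1(G;\Lambda)=0$. We may therefore choose the $y_i$ so that their first components form a basis, the second component of $y_1$ is zero, and the other second components form a basis. ∎

## 4 Achiral Lefschetz fibrations mapping to $X$

The intersection form of $X$ is even and indefinite. Choose $u,v\in H^2(X;\mathbb Z)$ with $u^2=v^2=0$ and $uv=1$. Let $\widehat X\to X$ be the circle bundle with Euler class $u$, and put $\Pi=\pi_1\widehat X$. There is a central extension
$$1\to\langle z\rangle\to\Pi\to\pi\to1.$$
The element $z$ has infinite order because $X$ is aspherical. It vanishes in $H_1(\Pi)$ because $uv=1$. We allow ourselves to replace $z$ by $z^{-1}$.

We consider closed surfaces $F$ with a surjection $\varepsilon\colon\pi_1F\to\Pi$, and the corresponding covers $\widetilde F$. A loop or connected subsurface is *small* if it lifts to $\widetilde F$. We write $\widetilde V$ for the full preimage of $V$. When a torus is added by connected sum, $\varepsilon$ is taken to be trivial on it.

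### 4.1 A relation that preserves a spin structure

**Lemma 4.1.** *There is a surface $(F_0,\varepsilon)$ whose image in $X$ is dual to $u$, and a spin structure $q$ on it, with the following property. For some $x$ with $\varepsilon(x)=z$, the class $\mathrm{Push}(x)\in\mathrm{Mod}(F_0^\circ)$ is a product of twists $\tau_r^{\pm1}$ along small curves with $q(r)=1$. The surface $F_0$ contains a small torus.*

*Proof.* Since $u^2=0$, the class $u$ is pulled back from $S^2$. Apply Theorem 2.3, and let $W_+$ be the complement of a neighborhood of a southern fiber.

The circle bundle is trivial over $W_+$. Van Kampen's theorem gives $\pi_1W_+\cong\Pi$, with the meridian of the fiber corresponding to $z$. The group $\pi_1F_+$ maps onto $\pi_1W_+$. After a flip-and-slip, $\pi_1F_-$ maps onto it too.

The spin structure of $X$ induces a spin structure $q$ on $F_+$. The vanishing cycles are small and have $q=1$ [Sti]. The belt circle $c$ of the tube has $q(c)=0$, since it bounds a disc in a 3–dimensional slice transverse to the fold. Join the feet by an arc that closes up to a small curve through the tube. This gives a small torus $T_1\supset c$ with Arf invariant zero.

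Let $\mu\in\mathrm{Mod}(F_+^\circ)$ be the product of the twists along the vanishing cycles. Then $\mu=\mathrm{Push}(x)\beta$, where $\beta$ is a framed braid of the feet. The loop $x$ represents the meridian, so $\varepsilon(x)=z$. Following the first foot, we can write
$$\beta=\mathrm{Drag}_{T_1}(\gamma)\cdot\beta_1\cdot\beta_0,$$
where $\beta_1$ pushes the second foot along a loop and $\beta_0$ is supported in $T_1$. That loop is small, because $\beta$ and the other two factors preserve $\varepsilon$.

The loop $\gamma$ is homotopic in $X$ to the fold circle. Away from the critical set, the vertical tangent bundle has $w_2=0$, so its Euler class is twice an integral class. This integral class has value $\pm1$ on a sphere linking the fold. Hence the fold is null-homologous, and $[\gamma]=0$ in $H_1(\Pi)$.

Add seven tori $T_2,\dots,T_8$ of Arf invariant zero inside the base disc, and choose a smaller base disc. This defines $F_0$. Let $\mathcal S\subset\mathrm{Mod}(F_0^\circ)$ be generated by the twists along small curves with $q=1$. It is normal in the stabilizer of $\varepsilon$ and $q$. We make three observations.

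(i) *The group $\mathcal S$ contains every class that preserves $q$ and is supported in a boundary sum of the eight tori.*

Choose a framing of this sum inducing $q$. By Theorem 2.5(a), it is then a page. The given class changes the framing by an element of $2H^1$. Every primitive homology class with $q=1$ contains a curve of winding number 2, since passing a curve across a torus changes its winding number by $\pm2$. Such classes span homology, so twists in $\mathcal S$ restore the framing. Now apply Theorem 2.5(b).

(ii) *The drag of any $T_i$ along a small loop lies in $\mathcal S$. So does the push of a foot along a small loop, up to a power of $\tau_c$.*

The moving circle has $q=0$. The claim therefore holds for simple small loops with $q=1$ and for their conjugates. It suffices to see that these generate all small loops.

They generate the loops in another torus $T_j$, as one sees by banding the curves of $T_j$ to a curve with $q=1$ in a third torus. Modulo the loops of $T_j$, Lemma 2.4 represents any small loop by a simple curve meeting a curve $c_j\subset T_j$ once, where $q(c_j)=0$. A twist along $c_j$ changes its value of $q$ if necessary.

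(iii) *A product of drags of the $T_i$ whose total class in $H_1(\Pi)$ is zero lies in $\mathcal S$.*

By (ii), we may assume that the loops avoid the interiors of all the tori. The kernel of $\varepsilon$ maps onto the kernel of $H_1(F_0;\mathbb Z)\to H_1(\Pi)$. So, again by (ii), we may assume that the total class vanishes in the surface. The braid is then a product of half twists and boundary twists. These can be chosen to preserve $q$, and (i) applies.

In $F_0^\circ$, the push of the old base disc is the push of the new one times drags of $T_2,\dots,T_8$. Their total class is $\pm7[z]=0$. By (ii) and (iii), the equation $\mu=\mathrm{Push}(x)\beta$ shows that the push of the new disc agrees modulo $\mathcal S$ with a class supported in $T_1$. This class preserves $q$, so it lies in $\mathcal S$ by (i). ∎

Let $r_1,\dots,r_m$ be the curves in this product. Since $\Pi$ is finitely presented, Lemma 2.4 lets us enlarge the list by finitely many small simple curves so that it normally generates $\ker\varepsilon$.

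### 4.2 Relations in the homology of the cover

We now add further tori to $F_0$, which we call the *added tori*. A *piece* is a compact small subsurface containing at least sixteen of them. The next lemma says that all relations in $H_1(\widetilde F)$ can be seen inside pieces.

**Lemma 4.2.** *For every sufficiently large $g$ there is a surface $F$ of genus $g$, obtained from $F_0$ by adding tori away from $D$ and the $r_i$, and a finite set $\mathcal U$ of pieces, with the following properties.*

(a) *For each $i$, the set $\mathcal U$ contains a piece in $F^\circ$ that is a boundary sum of an annulus around $r_i$ and added tori.*

(b) *Let $Q$ be a $\mathbb Z\Pi$–module. Suppose we are given homomorphisms $H_1(\widetilde V)\to Q$, for every $V\in\mathcal U$ and every added torus $V$, compatible with inclusions. Then they are induced by a single homomorphism $H_1(\widetilde F)\to Q$.*

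*Proof.* By a *system* we mean a finite list of small simple closed curves and compact small subsurfaces. Each listed subsurface must contain a listed curve in its interior, and its first homology must be spanned by such curves.

The *module* of a system is generated by the oriented lifts of the listed curves, subject to the relations that hold in lifts of listed subsurfaces. The system is *exact* if this module maps isomorphically to the first homology of the cover.

*Step 1: an exact system.* Triangulate $F_0$ so that the $r_i$ are edge cycles. Attach discs along the $r_i$ to get a 2–complex $C$ with $\pi_1C=\Pi$. The module $H_1(\widetilde F_0)$ is generated by the boundaries of the 2–cells of $C$. Its relations are that the boundaries of the triangles of $F_0$ vanish, together with the elements of $\pi_2C$.

Since $\Pi$ has a finite classifying space, $\pi_2C$ is finitely generated. It is generated by finitely many spherical diagrams, that is, cell decompositions of $S^2$ with maps to $C$ that take each cell homeomorphically to a cell.

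For each diagram, order its vertices $p_0,p_1,\dots$ so that each $p_j$ with $j>0$ is joined to an earlier vertex by an edge $e_j$. Choose a point $o$ off the 1–skeleton, close to the image of $p_0$. Join $o$ to the image of every $p_j$ by an arc, which we call a leg. The leg for $p_0$ is short. For $j>0$, the leg runs through a new tube with one foot near $o$ and the other near the image of $p_j$. The legs meet one another and the 1–skeleton only at their ends.

Every edge $e$ of the diagram forms a simple closed curve $t_e$ with two legs. Extend $\varepsilon$ over the $j$th tube by declaring $d_j=t_{e_j}$ to be small. Since the diagram lifts to the universal cover of $C$, all the $t_e$ are then small.

For each face of the diagram, its boundary and the legs of its vertices form an embedded wheel. The wheel is small, and in its homology the boundary of the face is a signed sum of the $t_e$.

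List the boundaries of the 2–cells of $C$, the curves $t_e$, and the two foot circles of each tube. As subsurfaces, list neighborhoods of the wheels, of the tubes, and of the triangles of $F_0$ with the feet removed.

The wheel relations along the dual spanning tree express every $t_e$ through the $d_j$ and the face boundaries. The sum of all wheel relations of a diagram is the relation given by that diagram. Hence, modulo the $d_j$ and the foot circles, the module is $H_1(\widetilde F_0)$. Collapsing the tubes one at a time, in reverse order, shows that the $d_j$ and one foot circle from each tube freely generate the rest of the homology of the cover. The system is therefore exact.

*Step 2: separating the tori.* The last tube and its curve $d_j$ span a small torus. The $r_i$, the earlier curves $d_l$ and the earlier foot circles do not pass through this tube. Compress the tube, and move all these curves off the remaining arc of $d_j$ by an ambient isotopy supported near that arc.

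For each curve, this isotopy breaks into finitely many moves. Each move pushes an arc across an embedded disc containing at most one foot. A neighborhood of the curve and the disc, with the foot removed, is a small subsurface. In it, the new curve is homologous to the old one up to a foot circle. Adding the new curve and this subsurface to the system preserves exactness.

Repeat with the preceding tube, and so on. At the end, the tubes have become disjoint tori that miss the $r_i$, and each of these tori is spanned by two listed curves. List a neighborhood of each torus.

*Step 3: making pieces.* Next to each listed curve $t$, add sixteen very small tori. Let $\widehat t$ be their boundary sum with a thin annulus around $t$. Add further tori to reach genus $g$.

Let $\mathcal U$ consist of the pieces $\widehat t$ and of the listed subsurfaces, together with the tori that now lie in them. If $t$ lies in the interior of a listed subsurface, so does $\widehat t$. Thus compatible homomorphisms assign a well-defined value to every lift of a listed curve, and (b) follows from exactness. ∎

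### 4.3 A relation that preserves a framing

Choose $g\equiv1\pmod 6$, large enough that $n_0=4g-4+\chi(X)$ is positive. Then 24 divides $n_0$.

Let $L\to X$ be the square of the complex line bundle with Chern class $(1-g)v$. Its pullback to $F$ is isomorphic to $TF$. An isomorphism determines a spin structure on $F$ and a framing of every small subsurface. Isomorphisms form a torsor over $H^1(F;\mathbb Z)$, so we can choose one whose spin structure extends $q$ and for which all added tori are standard.

This isomorphism induces a homomorphism $\varepsilon'$ from $\pi_1UF$ to the fundamental group of the circle bundle of $L$. For small $V\subset F^\circ$, the group $A(V)$ preserves $\varepsilon'$. So does $\mathrm{Push}(x)$ when $\varepsilon(x)=z$, because $\varepsilon'(x)$ is then central.

We enlarge $\mathcal U$ to a set $\mathcal U^+$ by adding finitely many boundary sums of sixteen added tori in $F^\circ$. Let $\mathcal H$ be the set of pages given by Lemma 2.6(b) for the pieces in $\mathcal U^+$. Pages are neighborhoods of graphs, so we may take them to miss $D$. Each page contains an added torus.

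Join the added tori in pairs by arcs that realize generators of $\Pi$, and use such pairs in the first page of Lemma 2.6(b). In this way we arrange:

$(\ast)$ Any two lifts of added tori are joined by a chain of lifted pages from $\mathcal H$, in which consecutive pages share a lifted added torus.

Let $\mathcal A$ and $\mathcal G$ be the subgroups of $\mathrm{Mod}(F^\circ)$ generated by the $A(H)$ and the $G(H)$, respectively, for $H\in\mathcal H$. Fix a curve $a$ from the pair of an added torus.

By $(\ast)$, the generating twists of every $A(H)$ are conjugate in $\mathcal A$ to $\tau_a$, and all lie in $\mathcal G\tau_a$. It follows that $\mathcal G$ is normal in $\mathcal A$ and that $\tau_a$ generates the quotient. By Theorem 2.5(a), $\tau_a^{24}\in\mathcal G$.

**Proposition 4.3.** *For a suitable $\mathcal U^+$ there is a relation*
$$\mathrm{Push}(x)=\tau_a^{\,n_0}\,\varphi_1\cdots\varphi_b,\qquad\varepsilon(x)=z,\tag{2}$$
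*in which each $\varphi_i$ is a conjugate of $\varphi$ in $A(H_i)$ for some $H_i\in\mathcal H$. The corresponding achiral fibration over $S^2$ maps to $X$ with degree $\pm1$.*

*Proof.* Read in $F^\circ$, the word of Lemma 4.1 equals $\mathrm{Push}(x)$ times a framed braid of the added tori.

Each curve $r_i$ in the word has even winding number. In the piece from Lemma 4.2(a), dragging a torus parallel to $r_i$ changes the relative framing by $\pm2$ times the class dual to $r_i$. Multiplying $\tau_{r_i}^{\pm1}$ by a power of this drag therefore gives an element of the framed group of the piece. These corrections change only the braid.

Thus $\mathrm{Push}(x)\beta\in\mathcal A$ for some framed braid $\beta$, which must preserve $\varepsilon'$. On a loop $y$ missing the added tori, $\beta$ changes $\varepsilon'$ by $\pm2\,y\cdot[\beta]$ times the fiber of the circle bundle. Hence $[\beta]=0$ in $H_1(F_0;\mathbb Z)$.

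So $\beta$ is a product of half twists and boundary twists of added tori. Each can be chosen to preserve the framing of a boundary sum of two of these tori. Put pieces containing these sums into $\mathcal U^+$. Then $\mathrm{Push}(x)\in\mathcal A$.

Write $\mathrm{Push}(x)$ as any word in the generating twists, with exponent sum $k$. Let $W$ be its achiral fibration over the disc, and put $X_w=W\cup(F\times D^2)$.

The homomorphism $\varepsilon$ extends over $W$ and defines a map $f\colon X_w\to X$. This map lifts to $\widehat X$ over $W$ and over $F\times D^2$. The two lifts agree on $F$ and differ by $z$ around the boundary circle. Hence $f^*u$ is dual to $\pm[F]$, and
$$\deg f=\langle f^*u\,f^*v,[X_w]\rangle=\pm1.$$

Let $e$ be the vertical Euler class of $X_w$. The vanishing cycles are admissible, so the isomorphism $TF\cong f^*L$ extends over the 2–handles of $W$. Therefore, for some integer $l$,
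$$e=(2-2g)f^*v+l\,f^*u.$$
Now $w_2(X_w)$ is the reduction of $e$. Pairing it with the class $f^*v$, which has square zero, shows that $l$ is even. So $X_w$ is spin, and 48 divides $e^2=\pm4l(g-1)$.

Away from the critical points, $TX_w$ is the sum of the vertical bundle and the pullback of $TS^2$. A positive critical point contributes $-2$ to $p_1$, and a negative one contributes $+2$. Thus
$$3\sigma(X_w)=e^2-2k.$$
By Rokhlin's theorem, 24 divides $k$.

Consequently $\tau_a^{-n_0}\mathrm{Push}(x)\in\mathcal G$, and Lemma 3.1(a) gives (2). The degree computation above applies to (2) as well. ∎

We reverse the orientation of $X$, if necessary, so that the degree is one.

## 5 A Lefschetz fibration with a basis of curves

Let $\mathcal M$ be the group of isotopy classes of orientation-preserving diffeomorphisms of $\widetilde F$ that commute with $\Pi$. By [EE], a homomorphism from the fundamental group of a manifold to $\mathcal M$ determines an $F$–bundle together with a $\Pi$–covering of its total space. In particular, the total space maps to $X$.

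Every element of $\mathcal A$ has a lift to $\mathcal M$ that is the identity over $D$. From now on we take monodromy in $\mathcal M$, and we also write $\mathcal A$ for its image there. Loops with trivial monodromy in $\mathcal M$ are trivial in the sense of Section 2.4.

**Theorem 5.1.** *There is a Lefschetz fibration $X'$ over a closed surface $\overline\Sigma$, with fiber $F$, and a degree one map $X'\to X$. Over the complement $\Sigma^*$ of discs around the critical values and one further disc, it is given by a homomorphism $\rho\colon\pi_1\Sigma^*\to\mathcal M$. There is a basis of simple closed curves $s_1,\dots,s_n\subset\Sigma^*$ in the kernel of $\rho$, such that:*

(a) *The quotient of $\pi_1X'$ by the loops $s_i\times\mathrm{pt}$ is $\pi$.*

(b) *In the group $\Gamma\subset\mathrm{Mod}(\Sigma^*)$ generated by the $\tau_{s_i}$, the element $(\tau_{s_1}\cdots\tau_{s_n})^2$ is a product of commutators.*

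We begin with the construction. Let $W$ be the achiral fibration over the disc defined by (2), and put $X_1=W\cup(F\times D^2)$. Insert pairs $\varphi\,\varphi^{-1}$ so that every page of $\mathcal H$ occurs in (2). By Lemmas 2.6(b) and 4.2(a), the vanishing cycles normally generate $\ker\varepsilon$. Thus $\pi_1W=\Pi$ and $\pi_1X_1=\pi$.

By [Wa, Lemma 2.3], $K_*(X_1)=\pi_2X_1$ is concentrated in degree two and is stably free. Its rank is
$$\chi(X_1)-\chi(X)=(4-4g)+n_0+16b-\chi(X)=16b.$$
Inserting a further pair $\varphi\,\varphi^{-1}$ performs surgery on sixteen null-homotopic circles, and adds a free summand of rank 32. So we may assume that $\pi_2X_1$ is free.

The map $\pi_2W\to\pi_2X_1$ is onto. Indeed, $H_2(X_1,W)=\mathbb Z$ maps isomorphically to $H_1(W)=\langle z\rangle$. Moreover $H_2(W)$ consists of spherical classes, because the $\pi$–cover of $W$ has fundamental group $\mathbb Z$.

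Replace the disc carrying each $\varphi_i$ by a block from Lemma 3.2. This gives a Lefschetz fibration $X'$ with $n_0$ critical points, all positive, and a degree one map $X'\to X_1$. Write $\Sigma$ for the surface that replaces the base of $W$. The monodromy $\rho$ has image $\mathcal A$. Let $\mathcal K$ be its kernel.

**Lemma 5.2.** *Let $H\in\mathcal H$, and write $P=H_*(F)=P_H\oplus P'$. Let $\eta\colon P_H\to\pi_2X_1$ be any homomorphism. There is a null-homologous loop $y\in\mathcal K$ such that $j_y$ vanishes on $P'$ and*
$$P_H\xrightarrow{\ j_y\ }K_2(X')\to\pi_2X_1$$
*equals $\eta$.*

*Proof.* Let $\mathcal T=H_2(\widetilde W,\widetilde F)$ be the module spanned by the thimbles in the universal cover of $W$. It is the sum of the modules $H_1(\widetilde H_i)$ and $n_0$ copies of $\mathbb Z\Pi$. The kernel of $\partial\colon\mathcal T\to H_1(\widetilde F)$ is $\pi_2W$.

Transport a cycle around a loop $\ell\subset\Sigma^*$, and map the resulting chain to $\widetilde W$. This defines a $\mathbb Z\Pi$–homomorphism $\mathrm{var}_\ell\colon H_1(\widetilde F)\to\mathcal T$, with
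$$\partial\,\mathrm{var}_\ell=\rho(\ell)-1,\qquad\mathrm{var}_{\ell\ell'}=\mathrm{var}_\ell\circ\rho(\ell')+\mathrm{var}_{\ell'}.\tag{3}$$
For $y\in\mathcal K$, the map $\mathrm{var}_y$ takes values in $\pi_2W$, and it induces the composite of $j_y$ with $K_2(X')\to\pi_2X_1$. Let $\mathcal N\subset\pi_2W$ be spanned by all these values. We first show that $\mathcal N=\pi_2W$.

Put $Q=\mathcal T/\mathcal N$. With values in $Q$, the map $\mathrm{var}_\ell$ depends only on $h=\rho(\ell)$, and we write it as $\mathrm{var}_h$.

A class $h$ supported in a small subsurface $V$ also has a local variation
$$\delta^V_h\colon H_1(\widetilde F)\to H_1(\widetilde V),\qquad w\mapsto h(w)-w,$$
which satisfies the same cocycle identity. For a loop in the $i$th block, $\mathrm{var}_\ell$ is $\delta^{H_i}_{\rho(\ell)}$, with values in the $i$th summand of $\mathcal T$.

For $c=a$, the Picard–Lefschetz formula gives elements $\xi(\tilde c)\in Q$ such that
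$$\mathrm{var}_{\tau_c}(w)=\sum_{\tilde c}\langle w,\tilde c\rangle\,\xi(\tilde c),\tag{4}$$
where the sum runs over the lifts of $c$. By (3),
$$\mathrm{var}_{h\tau h^{-1}}=\bigl(\mathrm{var}_h\circ(\tau-1)+\mathrm{var}_\tau\bigr)\circ h^{-1}.$$
So a formula of the form (4) holds for every twist conjugate to $\tau_a$ in $\mathcal A$.

For $V\in\mathcal U^+$, define $\xi_V\colon H_1(\widetilde V)\to Q$ by giving it the values $\xi(\tilde c)$ on the basis from Lemma 2.6(b). Two cocycles that agree on generators agree everywhere. Hence
$$\mathrm{var}_h=\xi_V\circ\delta^V_h\qquad\text{for all }h\in A(V).\tag{5}$$

If $(c,d)$ is the pair of any standard torus in $V$, then (5) gives $\xi_V(\tilde c)=\pm\mathrm{var}_{\tau_c}(\tilde d)$. The right side does not depend on $V$. Since standard tori span the homology of every piece, the $\xi_V$ are compatible with inclusions, and they agree on added tori.

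By Lemma 4.2(b), the $\xi_V$ with $V\in\mathcal U$ come from a single homomorphism $\xi\colon H_1(\widetilde F)\to Q$. The same holds for the other pieces of $\mathcal U^+$, since their homology is spanned by added tori.

The projection $\mathcal T\to Q$ equals $\xi\circ\partial$. On the thimbles of $\tau_a^{n_0}$ this follows from (4). On the summand $H_1(\widetilde H_i)$ it follows from (5), because the local variation of $\varphi_i$ is onto that summand. Therefore $\ker\partial\subset\mathcal N$, as claimed.

By (3), the maps $\mathrm{var}_y$ with $y\in\mathcal K$ form a group that is closed under composition on the right with $\mathbb Z\mathcal A$. Let $w_1,\dots,w_{16}$ be a basis for the homology of one lift of $H$. By Lemma 3.1(b) and $(\ast)$, the subgroup $\mathbb Z\mathcal A\cdot w_i$ contains the homology of every lifted page. So it is all of $H_1(\widetilde F)$.

Lemma 3.1(b) also supplies the projection onto each $w_i$. Hence we can prescribe the sixteen values $\mathrm{var}_y(w_i)\in\pi_2W$ arbitrarily. Choose them to lift the values of $\eta$.

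Finally, choose an element of $\mathbb ZG(H)$ that maps to $(0,1)\in\Lambda$. Replace $y$ by the corresponding product of conjugates of $y^{\pm1}$. The new loop is null-homologous. By (1), its map $j_y$ vanishes on $P'$ and is unchanged on $P_H$. ∎

*Proof of Theorem 5.1.* Since $\pi_2X_1$ is free of rank $16b$, there is an isomorphism
$$\bigoplus_{i=1}^b\eta_i\colon\ \bigoplus_{i=1}^bP_{H_i}\to\pi_2X_1.$$
Take the loops of Lemma 3.2 in all the blocks. In the $i$th block, multiply $y_1$ by a loop that realizes $\eta_i$ as in Lemma 5.2.

The kernel of the surjection $K_*(X')\to K_*(X_1)$ is the sum of the kernels for the blocks. The summands $P'\oplus P^{s-1}$ still map isomorphically onto it. The remaining summands $P_{H_i}$ map isomorphically to $K_*(X_1)$. So our loops form a basis. They also form a basis of $H_1(\Sigma;\mathbb Z)$.

The group $\mathcal A$ is normally generated by the monodromy $\tau_a$ around a critical value. Hence $\mathcal K$ maps onto $\pi_1\Sigma$. Multiplying the loops by elements of $[\mathcal K,\mathcal K]$ does not change the maps $j$. In this way we arrange that their images freely generate $\pi_1\Sigma$.

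Now apply Lemma 2.7. Add at least sixteen tori, and enough that the genus of the base is divisible by 6. Let $R$ be the boundary sum of the new tori, framed so that they are standard. Replace their curves $c_i,d_i$ by the basis of $H_1(R)$ from Lemma 2.6(b). The fibration is a product over $R$, so we still have a basis. Call it $s_1,\dots,s_n$. Here $n$ is twice the genus of the base, so 12 divides $n$.

All generating twists of $\mathcal A$ are conjugate to $\tau_a$, so $\ker\varepsilon$ dies in $\pi_1X'$. The $s_i$ normally generate $\pi_1\Sigma$. Killing them kills the boundary of $\Sigma$, and hence $z$. This proves (a).

The group $\Gamma$ contains the image of $A(R)$. Each remaining generator is the twist along a curve that meets some $c_i$ once. Thus all generators of $\Gamma$ are conjugate, and their 24th powers vanish in its abelianization. Since 24 divides $2n$, (b) follows. ∎

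## 6 The symplectic 10–manifold

Put $\theta=\tau_{s_1}\cdots\tau_{s_n}\in\Gamma$. We first explain how monodromy in $\Gamma$ defines a family of copies of $X'$.

Suppose that $\Delta\subset B$ has a product neighborhood. Suppose also that we have a homomorphism $\pi_1(B-\Delta)\to\Gamma$ which is trivial along $\Delta$ and sends each meridian to a conjugate of some $\tau_{s_i}$. It defines a Lefschetz fibration $\mathcal Y\to B$ with fiber $\overline\Sigma$, containing the product $(\overline\Sigma-\Sigma^*)\times B$.

The twists $\tau_{s_i}$ change loops and arcs only by elements of $\ker\rho$. Hence $\rho$ extends to the fundamental group of the complement of this product, and it is trivial in the $B$ direction on every boundary component. Take the resulting $F$–bundle, and fill it in with the product of $B$ and the part of $X'$ over $\overline\Sigma-\Sigma^*$. We obtain a tower of Lefschetz fibrations
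$$Z(B)\to\mathcal Y\to B,$$
and a map $Z(B)\to X$. The regular fiber of $Z(B)\to B$ is $X'$. The discriminant of $Z(B)\to\mathcal Y$ consists of sections of $\mathcal Y\to B$. Two applications of Theorem 2.2 give the following.

**Lemma 6.1.** *If $B$ is closed and symplectic, and $\Delta$ is symplectic with positively oriented meridians, then $Z(B)$ is symplectic.*

Let $S=S_+\cup A\cup S_-$ be a closed surface, where $S_+$ is a disc and $A$ is an annulus. In each of $S_+$ and $S_-$, mark $n$ points with monodromies $\tau_{s_1},\dots,\tau_{s_n}$. By Theorem 5.1(b), we can give $S_-$ handles whose monodromies have commutators with product $\theta^{-2}$. This defines $Z(S)$.

Let $N$ be the mapping torus over the core of $A$. By Lemma 2.8,
$$Z(S_+)\to X\times D^2\quad\text{and}\quad N\to X\times S^1\quad\text{are homology equivalences.}\tag{6}$$

**Lemma 6.2.** *After adding tori with trivial monodromy to $S_-$, there is a product $h$ of twists along curves in $S_-$ with trivial monodromy, such that:*

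(a) *Over the mapping torus $S_-\times_hS^1$, the map $Z(S_-\times_hS^1)\to X\times D^2\times S^1$ is a homology equivalence.*

(b) *The relations $h(y)=y$ kill $\pi_1S_-$.*

Here the monodromy in $\Gamma$ is trivial along the circles $\mathrm{pt}\times S^1$ in the boundary. The map to $D^2$ collapses everything outside a collar of $\partial S_-$.

*Proof.* Write $S_-$ as a disc $D_-$ containing the marked points, with bands attached. Let $x_l$ be a simple loop running once over the $l$th band. The meridians in $D_-$ generate $\Gamma$. So there is a loop $w_l$ in $D_-$ such that $y_l=x_lw_l^{-1}$ has trivial monodromy.

By (6), $Z(D_-)\to X$ is a homology equivalence. Using (6) again, the kernel of $Z(S)\to X\times S^2$ is
$$K_*(Z(S))\cong H_*(Z(S_-),Z(D_-))=\bigoplus_{\text{bands}}H_{*-1}(X').$$
The loop $y_l$ crosses its own band once and no other band. So the $y_l$ form a basis.

Apply Lemma 2.7, adding the tori away from the loops $w_l$. Let $h$ be the product of the twists along the resulting curves. By Lemma 2.8,
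$$Z(S\times_hS^1)\to X\times S^2\times S^1$$
is a homology equivalence. Now (a) follows from (6) and the Mayer–Vietoris sequence.

For (b), forget the marked points. The curve obtained from $y_l$ now runs geometrically once over the $l$th band, and no other curve runs over that band. The remaining curves are the pairs of the new tori. So the 2–handles of the Lefschetz fibration with fiber $S_-$ and these vanishing cycles cancel its 1–handles, and its total space is a 4–ball. The open book $(S_-,h)$ is therefore $S^3$. Its fundamental group is the quotient in (b). ∎

*Proof of Theorem 1.2.* Take $h$ to preserve an area form $\omega_S$, and extend it over $S$ by the identity. Let $B_0$ be the product of $S\times_hS^1$ with $T^3$. Denote the mapping torus coordinate by $\alpha_1$ and the other circle coordinates by $\alpha_2,\beta_1,\beta_2$. Give $B_0$ the symplectic form
$$\omega_S+d\alpha_1\wedge d\alpha_2+d\beta_1\wedge d\beta_2.$$
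The marked points sweep out a symplectic discriminant $\Delta$, a union of 4–tori.

Choose coordinates $(r,\gamma)\in[0,3]\times S^1$ on $A$. In $A\times T^4$, consider the 4–tori
$$\mathbb T_1=\{r=1,\ \gamma=\beta_1\},\qquad\mathbb T_2=\{r=2,\ \gamma=\alpha_1\}.$$
They are symplectic, have trivial normal bundles, and miss each other and $\Delta$. We frame them by the functions $(r,\gamma-\beta_1)$ and $(r,\gamma-\alpha_1)$.

Form the symplectic sum [G1] of $B_0$ with $T^2_\beta\times E(1)$ along $\mathbb T_1$, identifying $T^2_\alpha$ with the elliptic fiber. Then form the sum with $E(1)\times T^2_\alpha$ along $\mathbb T_2$, identifying $T^2_\beta$ with the elliptic fiber. Call the result $B$.

On $A\times T^4$, the monodromy of a loop is $\theta$ raised to the degree of $\gamma$ on that loop. It is trivial on all the loops identified with the two copies of $\partial E^\circ$. So it extends over $B-\Delta$. By Lemma 6.1, $Z=Z(B)$ is a closed symplectic 10–manifold.

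*The target.* Perform the same two sums on $S^2\times T^4$, with $S_-$ replaced by a disc. There $\mathbb T_1$ and $\mathbb T_2$ are isotopic to the fibers over the two poles. The result is $(T^2\times E^\circ)\cup(E^\circ\times T^2)$, where the standard gluing is modified by adding meridians to the $\alpha_1$ and $\beta_1$ circles. These modifications extend over the copies of $E^\circ$ [GS, Theorem 8.3.11]. So the result is $Y$. Collapsing $S_-$ gives a map $B\to Y$, and hence a map
$$\Phi\colon Z\to X\times Y.$$

*The fundamental group.* Since $E^\circ$ is simply connected, the two sums kill the meridians of $\mathbb T_1$ and $\mathbb T_2$ and the four coordinate circles. Killing the $\alpha_1$ circle imposes the relations $h(y)=y$. By Lemma 6.2(b), $B$ is simply connected.

It follows that $\pi_1X'$ maps onto $\pi_1Z$. The loops $s_i\times\mathrm{pt}$ bound discs in $Z$. By Theorem 5.1(a), $\Phi$ induces an isomorphism of fundamental groups.

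*Homology.* Cut $B$ and $Y$ along $r=0,\tfrac32,3$. Over the two outer parts, $\Phi$ is a homology equivalence by (6) and Lemma 6.2(a).

The inner part $Y_1$ that contains $T^2_\beta\times E^\circ$ is common to $B$ and $Y$. It carries a free circle action that rotates $\gamma$ and $\beta_1$ together. The monodromy on $Y_1$ is $\theta^\kappa$, where $\kappa\in H^1(Y_1;\mathbb Z)$ has value one on an orbit. Thus $Y_1\cong Y_1'\times S^1$, with $\kappa$ given by the second factor. Over $Y_1$, the map $\Phi$ is homotopic to the product map
$$Y_1'\times N\to Y_1'\times(X\times S^1),$$
which is a homology equivalence by (6).

The same argument applies to the other inner part, where we rotate $\gamma$ and $\alpha_1$, and to the three separating 5–tori. By the Mayer–Vietoris sequence, $\Phi$ induces an isomorphism on the homology of universal covers. By Whitehead's theorem, it is a homotopy equivalence. ∎

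*Proof of Theorem 1.1.* The manifold $X=S^1\times M$ is aspherical and spin, with $\chi(X)=0$ and $b_\pm(X)=b_1(M)$. If $b_1(M)>0$, Theorem 1.2 applies. If $b_1(M)=0$, every class in $H^2(X\times Y;\mathbb R)$ comes from $Y$, so its fifth power vanishes. ∎
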